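\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\S{\mathcal S}
\def\KK{\mathbb K}
\def\NN{\mathbb N}
\def\om{\omega}
\def\upto{\mathop{\upharpoonright}}
\def\Sp{\operatorname{Sp}}
\def\Int{\operatorname{Int}}
\def\Clop{\operatorname{Clop}}
\def\tr{\operatorname{tr}}
\def\Fr{\operatorname{Fr}}

\title[Boolean algebras are on top]{Boolean algebras are on top, and universal after $\om+1$ jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a Turing computable embedding of graphs into Boolean algebras.
It follows that every $\Sigma^1_1$ equivalence relation on $\om$ computably reduces to isomorphism among computable Boolean algebras.
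We also prove that an oracle computes a copy of the image of a graph exactly when its $(\om+1)$st jump computes a copy of the graph.
Thus Boolean algebras realize all degree spectra after $\om+1$ jumps, and this ordinal is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of an arbitrary countable structure can be stored, effectively, in a Boolean algebra.
Our main result is that the whole structure can be stored by a computable procedure, and retrieved from any copy of the algebra using $\om+1$ jumps.

We use this to settle two problems.
The first is whether Boolean algebras are on top under effective reducibility; we show that they are (Theorem \ref{thm: top}).
The second is whether they realize all degree spectra after some fixed number of jumps; we determine exactly which numbers of jumps work (Theorem \ref{thm: spectra}).
We begin with the definitions and the history of these problems.

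\subsection*{Being on top}
The following effective version of the Friedman--Stanley reducibility \cite{FS89} comes from Fokina and Friedman \cite{FF09}.

\begin{definition}
A class of structures $\KK$ is {\em on top under effective reducibility} if, for each $\Sigma^1_1$ equivalence relation $E$ on $\om$, there is a uniformly computable sequence $\{\A_n:n\in\om\}$ of members of $\KK$ with $n\mathrel{E}m\iff\A_n\cong\A_m$.
\end{definition}

Fokina, Friedman, Harizanov, Knight, McCoy and Montalb\'an \cite{FFHKMM} showed that graphs, trees, linear orderings, fields, abelian $p$-groups and torsion-free abelian groups are on top.
Boolean algebras are missing from their list and, as far as we know, this case has remained open.

Isomorphism among computable Boolean algebras is known to be $\Sigma^1_1$-complete as a set of pairs \cite{GK02}, which is a weaker property.
Camerlo and Gao \cite{CG01} proved that Boolean algebras are Borel complete.
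Combined with a theorem of Montalb\'an \cite[Theorem 1.6]{Mon16}, proved under projective determinacy, this puts them on top relative to all sufficiently strong oracles.
Very recently, Gonzalez, Harrison-Trainor and Montalb\'an \cite{GHM26} proved that Boolean algebras are faithfully Borel complete.
These theorems are about Borel maps, and do not by themselves provide a computable reduction.

A {\em Turing computable embedding} \cite{KMV07} is a Turing operator that maps atomic diagrams to atomic diagrams, and that preserves both isomorphism and non-isomorphism.

\begin{thm}\label{thm: top}
There is a Turing computable embedding of the graphs with domain $\om$ into the Boolean algebras.
Hence Boolean algebras are on top under effective reducibility.
\end{thm}

\subsection*{Degree spectra}
Let $\Sp(\A)$ be the set of oracles that compute a copy of $\A$.
Every such spectrum is the spectrum of an infinite graph \cite{HKSS02}.
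The spectra of Boolean algebras are much more restricted.
For instance, a low$_4$ Boolean algebra has a computable copy (Knight and Stob \cite{KS00}).
One may still hope that the restrictions disappear after enough jumps.

\begin{definition}
Let $\alpha$ be a computable ordinal.
A class $\KK$ is {\em universal after $\alpha$ jumps} if for every infinite graph $\A$ there is a $\B\in\KK$ with
\[
\Sp(\B)=\{X: X^{(\alpha)}\in\Sp(\A)\}.
\]
\end{definition}

A reduction that preserves isomorphism need not help here.
Harrison-Trainor and Montalb\'an \cite{HTM22} showed that a structure need not be computable from its tree of tuples, which is the tree underlying the Friedman--Stanley reductions.
For Boolean algebras, Jockusch and Soare \cite{JS94} showed that no finite number of jumps can recover nontrivial coded information, while a single set can be coded at level $\om$ by the method of Feiner \cite{Fei70}.

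\begin{thm}\label{thm: spectra}
Let $\alpha$ be a computable ordinal.
Boolean algebras are universal after $\alpha$ jumps if and only if $\alpha$ is an infinite successor ordinal.
\end{thm}

The new part is the positive one.
The negative part is due to Jockusch and Soare for finite $\alpha$, and follows from an argument of Soskov \cite{Sos13} for limit $\alpha$.
As an application, we get Boolean algebras with the spectrum found by Greenberg, Montalb\'an and Slaman \cite{GMS13}.

\begin{corollary}\label{cor: nonhyp}
There is a Boolean algebra whose spectrum consists exactly of the non-hyperarithmetic oracles.
\end{corollary}

\subsection*{The embedding}
All of the above comes from a single construction.

\begin{thm}\label{thm: main}
To each graph $\A$ with domain $\om$ one can associate a countable Boolean algebra $\B(\A)$ so that:
\begin{enumerate}
\item $\A\cong\A'$ if and only if $\B(\A)\cong\B(\A')$.
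\item If $X^{(\om+1)}$ computes a copy of $\A$, then $X$ computes a copy of $\B(\A)$.
\item If $X$ computes a copy of $\B(\A)$, then $X^{(\om+1)}$ computes a copy of $\A$.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, the second program is obtained effectively from the first, independently of $X$ and $\A$.
\end{thm}

We view $\A$ as the limit of a sequence of embeddings between finite graphs.
Each embedding is represented by a Boolean algebra, in such a way that composition becomes direct product, and $\B(\A)$ contains the $\om$-sum of these algebras.

To build a computable copy, we use the central idea of \cite{Mon16}.
There, the information to be coded is rewritten as a binary sequence with finitely many 1's, whose $\xi$th bit is $\Sigma^0_{\xi+1}$.
Such sequences index a {\em tree of structures}, in which sequences with a long common initial segment index structures that are hard to tell apart.
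One can then build the structure indexed by a sequence without knowing the sequence.

We apply this idea to guesses about a computation from $X^{(\om+1)}$.
A guess determines a sequence of length $\om$.
The sequence is all 0's if the guess is right, and otherwise has a single 1, at the level where the guess is refuted.
The all-zero sequence indexes the algebra we want.
The other sequences index spoiled versions of it, and $\B(\A)$ contains infinitely many copies of each spoiled version, whatever $\A$ is.
Our trees are explicit enough that we can prove the case of Montalb\'an's theorem that we need by hand (Lemma \ref{le: tree}).

The algebraic half of the proof has several sources.
Ketonen \cite{Ket78} embedded every countable commutative semigroup into the Boolean algebras under product, and the idea of recognizing an element by the ways it splits is his.
We use Dobbertin's measures \cite{Dob83}, and we adjoin refinements freely as Wehrung does in \cite{Weh98}.
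That $\om$-sums of simple Boolean algebras can be complicated was discovered by Montalb\'an and Simon (unpublished; see \cite{GM23}).
We need effective versions of the algebraic tools, with bounds on definability, so we prove everything we use about them.
Theorem \ref{thm: main} does not depend on \cite{Ket78,CG01,GHM26}.

\subsection{Background}
Our reference for computable structures and the hyperarithmetic hierarchy is \cite{AK00}.
We let $X^{(\om)}=\bigoplus_jX^{(j)}$ and $X^{(\om+1)}=(X^{(\om)})'$.

\subsubsection{Boolean algebras}
We identify the elements of a Boolean algebra with the clopen subsets of its Stone space.
The {\em sum} $\bigoplus_n\B_n$ is the algebra of those sequences in $\prod_n\B_n$ that are almost everywhere $0$ or almost everywhere $1$.
Its Stone space is the one-point compactification of the disjoint union of the spaces of the $\B_n$, and we call the added point $\infty$.
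Replacing each summand by the factors of a finite product decomposition does not change the sum.

For a linear ordering $L$ with a first element, $\Int(L)$ is the algebra generated by the intervals $[a,b)$ and $[a,+\infty)$.
We write $L\cdot L'$ for the result of replacing each point of $L'$ by a copy of $L$, and $\eta$ for the order type of the rationals.
The ideal generated by the atoms is $\Fr$, and $\Fr^j$ is its $j$th iterate.
The Stone space of $\B/\Fr^j$ is the $j$th Cantor--Bendixson derivative of that of $\B$.
Recall that $\Int(\om\cdot L)$ is atomic and that $\Int(\om\cdot L)/\Fr\cong\Int(L)$.

\subsubsection{Monoids}
All monoids are commutative, and $\NN$ is the additive monoid of natural numbers.
A monoid has {\em refinement} if, whenever $a_0+a_1=b_0+b_1$, there are elements $c_{ij}$ with $c_{i0}+c_{i1}=a_i$ and $c_{0j}+c_{1j}=b_j$.
By induction, the same then holds for any two finite sums.
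Our monoids are given by generators and relations.
A homomorphism to $\NN$ is {\em positive} if it is positive on every generator.
When one exists, every nonempty sum of generators is nonzero.

\section{A monoid of embeddings}

In this section, we turn composition of embeddings into addition in a monoid with refinement.
The point is to do this so that each embedding can be recognized using homomorphisms to $\NN$.

All our finite graphs have a domain of the form $\{0,\dots,n-1\}$, with $n\geq0$.
An {\em arrow} $f\colon F\to G$ is an isomorphism of $F$ onto an induced subgraph of $G$, where $|F|<|G|$.
The graphs $F$ and $G$ are part of the data.
There is exactly one arrow $\emptyset\to G$ for each nonempty $G$.
Let $M$ be the monoid with a generator $[f]$ for each arrow $f$, and with the relations
\[
[g\circ f]=[f]+[g]\qquad\text{for } f\colon F\to G \text{ and } g\colon G\to H.
\]
Setting $\lambda_0([f])=|G|-|F|$ for $f\colon F\to G$ gives a positive homomorphism $\lambda_0\colon M\to\NN$.

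\begin{lemma}\label{le: words}
If $[f_1]+\dots+[f_n]=[h]$ in $M$, then, after reordering, the $f_l$ are composable and $h=f_n\circ\dots\circ f_1$.
\end{lemma}
\begin{proof}
Let $W$ be the set of formal sums that satisfy the conclusion.
It contains $[h]$, so it is enough to check that it is closed under the relations.
It is clearly closed under replacing $[g\circ f]$ by $[f]+[g]$.
Conversely, suppose that $f\colon F\to G$ and $g\colon G\to H$ both occur in a member of $W$.
Sizes strictly increase along a composable sequence, so $g$ comes immediately after $f$.
Thus we stay in $W$ when we replace them by $g\circ f$.
\end{proof}

We will enlarge $M$ by repeating two kinds of steps.
Each takes a monoid $P$ to a monoid $P'$.
\begin{itemize}
\item[(S)] Given a nonzero $a\in P$, adjoin generators $c_0,c_1$ and the relation $c_0+c_1=a$.
\item[(R)] Given nonzero $a_0,a_1,b_0,b_1\in P$ with $a_0+a_1=b_0+b_1$, adjoin generators $c_{ij}$ for $i,j<2$, and the relations $c_{i0}+c_{i1}=a_i$ and $c_{0j}+c_{1j}=b_j$.
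\end{itemize}
Give the elements of $P$ degree $0$, and let $\deg c_i=(-1)^i$ and $\deg c_{ij}=(-1)^{i+j}$.
The relations preserve degree, so we get a homomorphism $\deg\colon P'\to\mathbb Z$.

\begin{lemma}\label{le: step}
Let $P'$ be obtained from $P$ by one step.
\begin{enumerate}
\item The natural map $P\to P'$ is injective, and its image is the set of elements of degree $0$.
\item Every homomorphism $P\to\NN$ extends to $P'$.
\item If $\lambda\colon P\to\NN$ is positive, then $2\lambda$ has extensions $\lambda^+,\lambda^-\colon P'\to\NN$ such that $\lambda^+$ is positive and $\lambda^+(u)-\lambda^-(u)=\deg u$ for all $u\in P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is exactly one new relation for each pair consisting of a generator of degree $1$ and a generator of degree $-1$.
It says that their sum is a certain element of $P$.
So a word of degree $0$ can be evaluated in $P$ by pairing off its new generators.

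The value does not depend on the pairing.
Indeed, any two pairings are connected by exchanges of partners between two pairs.
Such an exchange either does nothing, or trades $a_0+a_1$ for $b_0+b_1$ or vice versa.
Consequently, the value of a word of degree $0$ does not change when we apply a relation.
Since each element of $P$ evaluates to itself, (1) follows.

An extension of $\varphi\colon P\to\NN$ is determined by its value $t$ on $c_0$, or on $c_{00}$.
In case (S), the possible values are $0\leq t\leq\varphi(a)$.
In case (R), they are
\[
\max\{0,\varphi(a_0)-\varphi(b_1)\}\leq t\leq\min\{\varphi(a_0),\varphi(b_0)\},
\]
and this interval has length $\min\{\varphi(a_0),\varphi(a_1),\varphi(b_0),\varphi(b_1)\}$.
This proves (2).

Increasing $t$ by $1$ adds $\deg u$ to the value of $u$.
All the new generators get positive values when $t$ is not an endpoint of the interval.
For $\varphi=2\lambda$ the interval has length at least $2$.
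So we can use the least $t$ for $\lambda^-$ and the next one for $\lambda^+$.
\end{proof}

Now build a chain $M=N_0\subseteq N_1\subseteq\cdots$, taking one step at a time, and let $N$ be its union.
Arrange that (S) is applied once to every nonempty word, and that (R) is applied to every equation $a_0+a_1=b_0+b_1$ between nonempty words that holds in $N$.
This can be done computably, because each such equation has a finite derivation in some $N_s$.
Equality of words in $N$ is c.e.
For an arrow $f$, let $f^0$ and $f^1$ be the generators adjoined when (S) is applied to $[f]$, so that
\[
[f]=f^0+f^1.
\]

Starting from $\lambda_0$, define homomorphisms $\lambda_{s+1}=\lambda_s^+$ and $\lambda'_{s+1}=\lambda_s^-$ on $N_{s+1}$.
Each $\lambda_s$ is positive on $N_s$, so the empty word is the only word equal to $0$ in $N$.
Equations in which some term is $0$ have trivial refinements, so $N$ has refinement.

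Extend each $\lambda_s$ and each $\lambda'_{s+1}$ to all of $N$ by choosing the least possible $t$ at every later step.
Let
\[
\varphi_0,\varphi_1,\varphi_2,\ldots\colon N\to\NN
\]
be a computable list of all these homomorphisms, in which each of them appears infinitely often.

\begin{lemma}\label{le: monoid}
Let $u\in N$.
\begin{enumerate}
\item If $u\neq0$, then $\varphi_i(u)>0$ for infinitely many $i$.
\item If $f$ is an arrow, $\varepsilon<2$, and $\varphi_i(u)=\varphi_i(f^\varepsilon)$ for almost all $i$, then $u=f^\varepsilon$.
\item If $[\emptyset\to G]+u=[\emptyset\to H]$ and $|G|<|H|$, then $u=[g]$ for some arrow $g\colon G\to H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $\lambda_s$ for any $s$ with $u\in N_s$.

For the other parts, observe that
\begin{equation}\label{eq: closed}
u\in N_s\iff \lambda_{r+1}(u)=\lambda'_{r+1}(u)\text{ for all } r\geq s.
\end{equation}
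Indeed, if $u\in N_s$, then both values are $2\lambda_r(u)$.
Otherwise $u\in N_{r+1}\smallsetminus N_r$ for some $r\geq s$.
Then $u$ has nonzero degree at that step, and the two values differ by Lemma \ref{le: step}.

In (2), the equality holds for all $i$, because of the repetitions in our list.
Say $f^\varepsilon$ was adjoined in passing from $N_s$ to $N_{s+1}$.
By \eqref{eq: closed}, $u\in N_{s+1}$, and by Lemma \ref{le: step}(3), $u$ has the same degree as $f^\varepsilon$ at that step.
So a word for $u$ has one more occurrence of $f^\varepsilon$ than of $f^{1-\varepsilon}$, and hence $u=f^\varepsilon+v$ for some $v\in N_s$.
Then $\lambda_{s+1}(v)=0$, so $v=0$.

In (3), each $\lambda_{r+1}-\lambda'_{r+1}$ is additive and vanishes on $M$, so it vanishes on $u$.
By \eqref{eq: closed}, $u\in M$.
Write $u$ as a sum of generators of $M$.
By Lemma \ref{le: words}, these arrows and $\emptyset\to G$ form a composable sequence from $\emptyset$ to $H$.
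The arrow $\emptyset\to G$ must come first, and we let $g$ be the composite of the rest.
\end{proof}

\section{The proof of the main theorem}

The proof of Theorem \ref{thm: main} has four parts.
Subsection \ref{ss: measures} represents the elements of $N$ by Cantor spaces with an $N$-valued measure.
Subsection \ref{ss: tree} turns each of these spaces into a tree of Boolean algebras.
In Subsection \ref{ss: algebra} we define $\B(\A)$ and build copies of it, and in Subsection \ref{ss: reading} we read $\A$ back from an arbitrary copy.
Subsection \ref{ss: end} collects the results.

\subsection{Measures}\label{ss: measures}

The next definition is Dobbertin's \cite{Dob83}, as is the lemma after it, apart from the effectiveness.

\begin{definition}
Let $K$ be the Stone space of a countable Boolean algebra.
A {\em V-measure} on $K$ is a finitely additive map $\nu\colon\Clop(K)\to N$ such that:
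\begin{itemize}
\item $\nu(Z)=0$ if and only if $Z=\emptyset$;
\item if $\nu(Z)=b+c$, then $Z$ has a clopen partition $Z_0\sqcup Z_1$ with $\nu(Z_0)=b$ and $\nu(Z_1)=c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le: measure}
For each nonzero $a\in N$, there is a space $K_a$ with a V-measure $\nu$ such that $\nu(K_a)=a$.
It is unique up to measure-preserving homeomorphism, and $K_{a+b}\cong K_a\sqcup K_b$ as spaces with a measure.
The algebra $\Clop(K_a)$, and a map giving a word for each $\nu(Z)$, are computable uniformly from a word for $a$.
\end{lemma}
\begin{proof}
We build a chain of finite algebras whose atoms are labeled by nonempty words, starting from one atom labeled $a$.
The measure of an element is the sum of the labels of its atoms.

Suppose we discover that $\nu(Z)=b+c$, where $Z$ is currently the union of atoms labeled $a_1,\dots,a_n$.
Search for words $b_l,c_l$ with $a_l=b_l+c_l$, $\sum_l b_l=b$ and $\sum_l c_l=c$.
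They exist by refinement.
Whenever both $b_l$ and $c_l$ are nonempty, split the $l$th atom into two atoms with these labels.
Now $Z$ has the required partition.
Since equality in $N$ is c.e., we can attend to all such requirements in turn, and the union of the chain is as wanted.

Uniqueness is by back and forth.
Suppose two finite clopen partitions are matched so that corresponding cells have the same measure.
Any splitting of a cell on one side can then be matched on the other, and nonempty parts are matched with nonempty parts.

Finally, refinement shows that the sum of the V-measures on $K_a$ and $K_b$ is a V-measure on $K_a\sqcup K_b$.
So the claim about $K_{a+b}$ follows from uniqueness.
\end{proof}

For each $i$, the map $\varphi_i\circ\nu$ is a finitely additive $\NN$-valued measure on $K_a$, of total mass $\varphi_i(a)$.
Place $\varphi_i(a)$ tokens on $K_a$.
Each time an atom is split in the construction above, divide its tokens between the two parts according to this measure.
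Each token then determines a point of $K_a$.
We obtain points $z_{i,r}$, for $r<\varphi_i(a)$, possibly with repetitions, such that
\begin{equation}\label{eq: points}
\varphi_i(\nu(Z))=|\{r: z_{i,r}\in Z\}|\qquad\text{for all clopen } Z\subseteq K_a.
\end{equation}
The relation $z_{i,r}\in Z$ is decidable.
For each $i$, \eqref{eq: points} determines the list of points up to reordering.

\subsection{A tree of Boolean algebras}\label{ss: tree}

We now make the points $z_{i,r}$ visible in a pure Boolean algebra.
For $j\in\om$, let
\[
\S_j=\Int(\om^j\cdot(\om+\eta)).
\]

\begin{definition}
Let $a\in N$ be nonzero, and let $k\leq\om$.
Let $\B_{a,k}$ be the algebra of all pairs $(Z,(y_{i,r})_{i\in\om,\,r<\varphi_i(a)})$, with coordinatewise operations, such that:
\begin{itemize}
\item $Z\in\Clop(K_a)$;
\item $y_{i,r}\in\S_{2i}$ if $i<k$, and $y_{i,r}\in\S_{2i+1}$ if $i\geq k$;
\item with finitely many exceptions, $y_{i,r}=1$ if $z_{i,r}\in Z$, and $y_{i,r}=0$ if $z_{i,r}\notin Z$.
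\end{itemize}
We write $\hat Z$ for the element with first coordinate $Z$ and no exceptions.
\end{definition}

The Stone space of $\B_{a,k}$ consists of a closed copy of $K_a$, which we call the {\em kernel}, and one clopen {\em satellite} for each pair $(i,r)$.
A satellite that is a copy of the space of $\S_j$ has {\em type} $j$.
There are only finitely many satellites of each type.
Every clopen set agrees with some $\hat Z$ outside finitely many satellites.
If $Z\neq\emptyset$, then $\hat Z$ contains satellites for infinitely many $i$, by \eqref{eq: points} and Lemma \ref{le: monoid}(1).

A measure-preserving homeomorphism preserves the lists of points in \eqref{eq: points}, up to reordering.
So Lemma \ref{le: measure} gives $\B_{a+b,\om}\cong\B_{a,\om}\times\B_{b,\om}$.
In particular, for composable arrows,
\begin{equation}\label{eq: product}
\B_{[g\circ f],\om}\cong\B_{[f],\om}\times\B_{[g],\om}.
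\end{equation}

The family $\{\B_{a,k}:k\leq\om\}$ is our tree of structures.
Here $k=\om$ stands for the all-zero sequence, and a finite $k$ for the sequence with a single 1 at position $k$.
To build its members, we use a standard way of coding arithmetic statements into ordinals (compare \cite[Chapter 18]{AK00}).

\begin{lemma}\label{le: ordinals}
Given a $\Sigma^0_n(X)$ or $\Pi^0_n(X)$ statement $Q$, we can uniformly produce an $X$-computable linear ordering, together with its first element, that has type $\om^{2n+1}$ if $Q$ is true and type $\om^{2n}$ if $Q$ is false.
\end{lemma}
\begin{proof}
For $n=0$, decide $Q$ and output $\om$ or $1$.

Suppose now that $Q$ is $\exists t\,R(t)$ or $\forall t\,R(t)$, where $R$ is at level $n$.
Let $R'(t)$ be $(\exists t'\leq t)\,R(t')$ or $(\forall t'\leq t)\,R(t')$, respectively.
Then $R'$ is at level $n$, and $R'(t)$ has the same truth value as $Q$ for almost all $t$.
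Let $L_t$ be the ordering produced for $R'(t)$.
The sum $\sum_{t\in\om}L_t$ has type $\om^{2n+2}$ if $Q$ is true.
If $Q$ is false, it has type $\om^{2n+1}\cdot m$ for some finite $m\geq1$.
Thus $(\sum_tL_t)\cdot\om$ works for $Q$.
\end{proof}

\begin{lemma}\label{le: tree}
Given a nonzero $a\in N$ and a $\Pi^0_1(X^{(\om)})$ statement $P$, we can uniformly produce an $X$-computable Boolean algebra that is isomorphic to $\B_{a,\om}$ if $P$ is true, and to $\B_{a,k}$ for some $k<\om$ if $P$ is false.
\end{lemma}
\begin{proof}
The statement $P$ says that a certain machine with oracle $X^{(\om)}$ never halts.
Let $Q_i$ say that it halts in fewer than $i$ steps, consulting only the columns $X^{(j)}$ with $j<i$.
Then $Q_i$ is $\Sigma^0_i(X)$ uniformly in $i$, and $Q_i$ implies $Q_{i+1}$.
Let $k$ be the least $i$ for which $Q_i$ holds, and let $k=\om$ if there is none.
So $k=\om$ exactly when $P$ is true.

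Let $L_i$ be the ordering that Lemma \ref{le: ordinals} gives for $Q_i$.
The algebra $\Int(L_i\cdot(\om+\eta))$ is uniformly $X$-computable.
It is a copy of $\S_{2i}$ if $i<k$, and of $\S_{2i+1}$ if $i\geq k$.
Use these algebras as the satellites.
An element of $\B_{a,k}$ is specified by $Z$ and a finite list of exceptions, and the relation $z_{i,r}\in Z$ is decidable.
So we get an $X$-computable copy of $\B_{a,k}$.
\end{proof}

\subsection{The algebra of a graph}\label{ss: algebra}

Let $\A$ be a graph with domain $\om$.
Write $\A\upto n$ for the subgraph induced on $\{0,\dots,n-1\}$, and let $f_n\colon\A\upto n\to\A\upto(n+1)$ be the inclusion.

\begin{definition}
The algebra $\B(\A)$ is the sum of the following algebras:
\begin{itemize}
\item the {\em live} summands $\B_{[f_n],\om}$, one for each $n\in\om$;
\item the {\em spoiled} summands, which are infinitely many copies of $\B_{[f],k}$ for each arrow $f$ and each $k<\om$.
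\end{itemize}
\end{definition}

\begin{lemma}\label{le: invariance}
If $\A\cong\A'$, then $\B(\A)\cong\B(\A')$.
\end{lemma}
\begin{proof}
Let $\pi\colon\A\to\A'$ be an isomorphism.
Choose $0<n_1<m_1<n_2<m_2<\cdots$ so that $\pi$ maps $\A\upto n_l$ into $\A'\upto m_l$, and $\pi^{-1}$ maps $\A'\upto m_l$ into $\A\upto n_{l+1}$.
Restricting $\pi$ and $\pi^{-1}$ gives arrows
\[
\emptyset\xrightarrow{h_0}\A\upto n_1\xrightarrow{h_1}\A'\upto m_1\xrightarrow{h_2}\A\upto n_2\xrightarrow{h_3}\cdots.
\]
The arrows $h_0$, $h_2\circ h_1$, $h_4\circ h_3,\dots$ are consecutive inclusions in $\A$.
The arrows $h_1\circ h_0$, $h_3\circ h_2,\dots$ are consecutive inclusions in $\A'$.
By \eqref{eq: product}, we can group the live summands of either algebra into finite blocks, and split the blocks again, so as to get the summands $\B_{[h_l],\om}$ for $l\in\om$.
The spoiled summands are the same for both graphs.
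\end{proof}

\begin{lemma}\label{le: build}
If $X^{(\om+1)}$ computes a copy of $\A$, then $X$ uniformly computes a copy of $\B(\A)$.
\end{lemma}
\begin{proof}
By Lemma \ref{le: invariance}, we may assume that the given copy is $\A$ itself.
So we have a program that computes $n\mapsto f_n$ from $X^{(\om+1)}$.
Let $P(n,f,t)$ be the conjunction of the following statements.
\begin{itemize}
\item The number $t$ codes a halting run of this program on input $n$, with output $f$, together with a stage for each oracle query that was answered ``yes.''
\item Each number answered ``yes'' enters $(X^{(\om)})'$ at exactly the stage listed.
\item No number answered ``no'' belongs to $(X^{(\om)})'$.
\end{itemize}
This is uniformly $\Pi^0_1(X^{(\om)})$.
For each $n$, exactly one pair $(f,t)$ satisfies it, and that pair has $f=f_n$.

For every triple $(n,f,t)$, apply Lemma \ref{le: tree} to $[f]$ and $P(n,f,t)$.
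Take the sum of all the resulting algebras, together with infinitely many computable copies of each $\B_{[f],k}$ with $k<\om$.
The true triples contribute each live summand exactly once.
The false ones only add copies of spoiled summands, of which we already have infinitely many.
So the sum is an $X$-computable copy of $\B(\A)$.
\end{proof}

\subsection{Reading the graph back}\label{ss: reading}

We first show that satellites can be counted arithmetically.

Let $Y$ be the Stone space of a countable Boolean algebra $\B$, and let $Y^{(j)}$ be its $j$th derivative.
Call a point of $Y^{(j)}$ {\em $j$-mixed} if each of its neighborhoods in $Y^{(j)}$ contains both an isolated point of $Y^{(j)}$ and a nonempty open set without isolated points.
For $x\in\B$, let $c_j(x)$ be the number of $j$-mixed points in $x$, which may be infinite.

The $j$-mixed points form the Stone space of the quotient of $\B/\Fr^j$ by its Ershov--Tarski ideal, the ideal generated by the atomic and the atomless elements.
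So $c_j(x)=n$ if and only if the image of $x$ in this quotient is a join of exactly $n$ atoms.
This is an arithmetic condition on the diagram of $\B$, uniformly in $j$ and $n$.
Hence, if $\B$ is $X$-computable, then $X^{(\om)}$ decides the relation $c_j(x)=n$.

\begin{lemma}\label{le: mixed}
In the space of $\B(\A)$, each satellite of type $j$ contains exactly one $j$-mixed point.
There are no other $j$-mixed points, except possibly $\infty$.
\end{lemma}
\begin{proof}
Being $j$-mixed is a local property.
The algebra $\S_l/\Fr^j$ is atomic if $j<l$ and atomless if $j>l$.
For $j=l$ it is $\Int(\om+\eta)$, whose only $0$-mixed point is the cut between $\om$ and $\eta$.
This takes care of the points in the satellites.

A point of a kernel has a clopen neighborhood $U$ that only meets satellites of types greater than $j$.
In the $j$th derivative of each such satellite, the isolated points are dense.
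Every neighborhood of a kernel point in $U$ contains one of these satellites.
So the isolated points of the $j$th derivative of $U$ are dense in it, and $U$ has no $j$-mixed points.
\end{proof}

\begin{definition}
Let $x\in\B(\A)$.
\begin{itemize}
\item $x$ {\em has count} $u\in N$ if $c_{2i}(x)=\varphi_i(u)$ and $c_{2i+1}(x)=0$ for all $i$.
\item $x$ {\em codes} the arrow $f$ if it is the disjoint union of an element with count $f^0$ and an element with count $f^1$.
\item $x$ is {\em small} if $c_j(x)=0$ for almost all $j$.
\end{itemize}
\end{definition}

In an $X$-computable copy of $\B(\A)$, the relations ``$x$ codes $f$'' and ``$x$ is small'' are $\Sigma^0_2(X^{(\om)})$.
They are therefore c.e.\ in $X^{(\om+1)}$.

Let $K(\A)=\bigsqcup_nK_{[f_n]}$ be the union of the live kernels.
We extend $\nu$ and the notation $\hat Z$ additively to its compact open subsets.
By Lemma \ref{le: measure}, $\nu$ is a V-measure on each of them.
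Call $x\in\B(\A)$ {\em clean} if it does not contain $\infty$ and meets no spoiled kernel.
The clean elements form an ideal.
For clean $x$, the {\em trace} $\tr(x)=x\cap K(\A)$ is compact and open in $K(\A)$.

\begin{lemma}\label{le: test}
Let $f$ be an arrow.
\begin{enumerate}
\item A clean element is small if and only if its trace is empty.
\item If $x$ codes $f$, then $x$ is clean and $\nu(\tr(x))=[f]$.
\item If $Z\subseteq K(\A)$ is compact and open and $\nu(Z)=[f]$, then $\hat Z$ codes $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: points} and Lemma \ref{le: mixed}, $\hat Z$ has count $\nu(Z)$ for every compact open $Z\subseteq K(\A)$.
Part (3) follows by splitting $Z$ into sets of measures $f^0$ and $f^1$.

A clean element $x$ with trace $Z$ agrees with $\hat Z$ outside finitely many satellites.
Hence
\begin{equation}\label{eq: counts}
c_{2i}(x)=\varphi_i(\nu(Z))\quad\text{and}\quad c_{2i+1}(x)=0\qquad\text{for almost all } i.
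\end{equation}
Together with Lemma \ref{le: monoid}(1), this gives (1).

An element that is not clean meets a spoiled kernel, since any neighborhood of $\infty$ contains almost all summands.
It then contains satellites of odd type, so it has no count.
Thus an element with count $f^\varepsilon$ is clean.
By \eqref{eq: counts} and Lemma \ref{le: monoid}(2), its trace has measure $f^\varepsilon$.
Adding the cases $\varepsilon=0$ and $\varepsilon=1$ gives (2).
\end{proof}

\begin{lemma}\label{le: read}
There is a procedure which, given an $X$-computable copy of $\B(\A)$, computes a copy of $\A$ from $X^{(\om+1)}$.
The procedure does not depend on $\A$.
\end{lemma}
\begin{proof}
Using $X^{(\om+1)}$, enumerate as $w_0,w_1,\dots$ all the elements that code some arrow.
Let $G_0$ be the empty graph.
At stage $m$ we are given $G_m$ and elements $x_0,\dots,x_{m-1}$.
We search for an arrow $g_m\colon G_m\to G_{m+1}$ and an element $x_m$ such that:
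\begin{itemize}
\item $x_m$ codes $g_m$;
\item $x_m\cap x_l$ is small for each $l<m$;
\item $w_m\smallsetminus(x_0\cup\dots\cup x_m)$ is small.
\end{itemize}
These conditions are c.e.\ in $X^{(\om+1)}$.
The output is the direct limit $G$ of the graphs $G_m$ along the arrows $g_m$.
As the $g_m$ are embeddings and the sizes increase, we can present $G$ with domain $\om$.

For the verification, identify the given copy with $\B(\A)$, and let
\[
U_m=\tr(x_0)\cup\dots\cup\tr(x_{m-1}),\qquad V_n=K_{[f_0]}\cup\dots\cup K_{[f_{n-1}]}.
\]
By Lemma \ref{le: test}, the traces of the $x_l$ are disjoint and have measures $[g_l]$.
So, for $m,n\geq1$,
\[
\nu(U_m)=[\emptyset\to G_m]\qquad\text{and}\qquad\nu(V_n)=[\emptyset\to\A\upto n].
\]

We claim that each search succeeds.
By compactness, there is an $n>|G_m|$ with $U_m\cup\tr(w_m)\subseteq V_n$.
Let $Z=V_n\smallsetminus U_m$.
Then $\nu(Z)=[g]$ for some arrow $g\colon G_m\to\A\upto n$.
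This is immediate if $m=0$, and follows from Lemma \ref{le: monoid}(3) otherwise.
By Lemma \ref{le: test}, $g$ and $\hat Z$ satisfy the three conditions, which proves the claim.

It remains to show that $G\cong\A$, whichever witnesses the searches found.
For each $n\geq1$, the element $\hat V_n$ is one of the $w_m$, and then $V_n\subseteq U_{m+1}$.
Each $U_m$ is contained in some $V_n$ by compactness.
So we can choose increasing sequences $(n_l)$ and $(m_l)$ such that
\[
V_{n_1}\subseteq U_{m_1}\subseteq V_{n_2}\subseteq U_{m_2}\subseteq\cdots
\quad\text{and}\quad
0<n_1<|G_{m_1}|<n_2<|G_{m_2}|<\cdots.
\]
By Lemma \ref{le: monoid}(3), the successive differences in this chain have measures $[h_1],[h_2],\dots$, for some arrows
\[
\A\upto n_1\xrightarrow{h_1}G_{m_1}\xrightarrow{h_2}\A\upto n_2\xrightarrow{h_3}G_{m_2}\xrightarrow{h_4}\cdots.
\]
Now
\[
[h_{2l-1}]+[h_{2l}]=\nu(V_{n_{l+1}}\smallsetminus V_{n_l})=[f_{n_{l+1}-1}\circ\dots\circ f_{n_l}].
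\]
This equation holds in $M$, because $M$ is a submonoid of $N$.
By Lemma \ref{le: words}, $h_{2l}\circ h_{2l-1}$ is the inclusion of $\A\upto n_l$ in $\A\upto n_{l+1}$.
In the same way, using $U_{m_{l+1}}\smallsetminus U_{m_l}$, we get
\[
h_{2l+1}\circ h_{2l}=g_{m_{l+1}-1}\circ\dots\circ g_{m_l}.
\]
Thus $\A$ and $G$ are both isomorphic to the direct limit along the arrows $h_l$.
\end{proof}

\subsection{Assembling the pieces}\label{ss: end}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Parts (2) and (3), with their uniformity, are Lemmas \ref{le: build} and \ref{le: read}.
One direction of (1) is Lemma \ref{le: invariance}.
For the other, suppose that $\B(\A)\cong\B(\A')$, and run the procedure of Lemma \ref{le: read} on any copy of this algebra.
Its output is isomorphic both to $\A$ and to $\A'$.
\end{proof}

\section{Applications}

We now derive the remaining results stated in the introduction.

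\begin{proof}[Proof of Theorem \ref{thm: top}]
Let $X$ be the atomic diagram of $\A$.
A fixed program computes $X$ from $X^{(\om+1)}$.
So, by Theorem \ref{thm: main}(2), a fixed program computes a copy of $\B(\A)$ from $X$.
By part (1), this is a Turing computable embedding.

Let $E$ be a $\Sigma^1_1$ equivalence relation on $\om$.
By \cite{FFHKMM}, there is a uniformly computable sequence of graphs $\A_n$, which we may take to have domain $\om$, such that $n\mathrel{E}m\iff\A_n\cong\A_m$.
The algebras $\B(\A_n)$ have uniformly computable copies, and $n\mathrel{E}m\iff\B(\A_n)\cong\B(\A_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spectra}]
We consider three cases.

Case 1: $\alpha$ is an infinite successor.
For $\alpha=\om+1$, the result is Theorem \ref{thm: main}.
Otherwise $\alpha=\om+1+\gamma$ for a successor ordinal $\gamma$.
By the jump inversion theorem of Goncharov, Harizanov, Knight, McCoy, Miller and Solomon \cite{GHKMMS}, for each infinite graph $\A$ there is a structure $\A^*$ with $\Sp(\A^*)=\{Y:Y^{(\gamma)}\in\Sp(\A)\}$.
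We may take $\A^*$ to be an infinite graph.
Since $(X^{(\om+1)})^{(\gamma)}\equiv_TX^{(\alpha)}$, the algebra $\B(\A^*)$ is as required.

Case 2: $\alpha=n$ is finite.
Jockusch and Soare \cite{JS94} proved that if $\B$ is a Boolean algebra and $\{X^{(n)}:X\in\Sp(\B)\}$ has a least Turing degree, then that degree is $\mathbf 0^{(n)}$.
Take a graph whose spectrum is the cone above $\emptyset^{(n+1)}$.
By Friedberg's jump inversion theorem, a Boolean algebra witnessing universality for this graph would have $\mathbf 0^{(n+1)}$ as that least degree.

Case 3: $\alpha$ is a limit.
We follow Soskov's argument for $\alpha=\om$ \cite{Sos13}, which applies to any class of structures.
Let $Z=\emptyset^{(\alpha)}$.
By the existence of quasi-minimal enumeration degrees, relativized to $Z$, and by Selman's theorem (see \cite{Coo90} for both), there is a set $E$ with these two properties:
\begin{itemize}
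\item $E$ is not c.e.\ in $Z$;
\item any set that is computable in every $Y\geq_TZ$ that enumerates $E$ is computable in $Z$.
\end{itemize}
The oracles that enumerate $E$ form the spectrum of a graph.
Suppose, for a contradiction, that $\Sp(\B)=\{X: E\text{ is c.e.\ in }X^{(\alpha)}\}$.

A set that is $\Sigma^0_\alpha$ in every copy of $\B$ is enumeration reducible to the computable $\Sigma_\alpha$ type of some tuple $\bar b$ \cite[Chapter 10]{AK00}.
As $\alpha$ is a limit, this type is c.e.\ in the set $D$ of computable infinitary formulas of levels below $\alpha$ that are true of $\bar b$.
So $E$ is c.e.\ in $D$.
Also, $D\leq_TX^{(\alpha)}$ for every $X\in\Sp(\B)$.
Every $Y\geq_TZ$ is Turing equivalent to $X^{(\alpha)}$ for some $X$ (MacIntyre \cite{Mac77}).
Hence $D$ is computable in every $Y\geq_TZ$ that enumerates $E$, and so $D\leq_TZ$.
But then $E$ is c.e.\ in $Z$, a contradiction.
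\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: nonhyp}]
By \cite{GMS13}, there is an infinite graph $\A$ whose spectrum is the set of non-hyperarithmetic oracles.
An oracle $X$ is hyperarithmetic if and only if $X^{(\om+1)}$ is.
So $\Sp(\B(\A))=\Sp(\A)$ by Theorem \ref{thm: main}.
\end{proof}

\end{document}
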